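\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Od}{\Omega_\delta}
\newcommand{\Oh}{\hat\Omega}
\newcommand{\cS}{\mathcal{S}^{\,\beta}_\delta}
\newcommand{\cT}{\mathcal{T}^{\,\beta}_\delta}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\biboptions{sort&compress}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Nonlocal Trace and Extension Theorems with Finite Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du, Tian, Wright and Yu determined the traces of nonlocal energy spaces with horizon $\delta$ on a collar of width $\delta$ around a Lipschitz domain, with bounds that are uniform in $\delta$. We give a short, self-contained proof of their theorem. The trace estimate follows from Hardy's inequality for sequences, applied along arithmetic progressions that start in the collar. The extension is one explicit weighted average. Both arguments run directly in the given domain, and the estimates use no Whitney decomposition, no flattening of the boundary and no partition of unity. The proof also gives a slightly stronger result. A single extension operator serves for every singularity exponent $\beta$ of the kernel, including the previously excluded value $\beta=d$, and its norm is bounded independently of $\beta$.
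\end{abstract}

\begin{keyword}
Nonlocal Function Space \sep Trace Theorem \sep Inverse Trace Theorem \sep Finite Horizon \sep Hardy's Inequality.
\MSC[2010] 46E35 \sep 47G10 \sep 35A23
\end{keyword}

\end{frontmatter}

\tableofcontents

\section{Introduction}

By Gagliardo's theorem \cite{Gag57}, the boundary values of $W^{1,p}(\Om)$ on a bounded Lipschitz domain $\Om\subset\R^d$ form the space $W^{1-1/p,p}(\partial\Om)$ when $1<p<\infty$. Du, Tian, Wright and Yu \cite{DTWY22} proved a counterpart for energies in which points interact up to a distance $\delta>0$, called the horizon. The boundary is then replaced by a collar, and we write
\[
\Od:=\{x\in\R^d\setminus\Om:\dist(x,\partial\Om)<\delta\},\qquad \Oh:=\Om\cup\Od=\Om+B(0,\delta).
\]
The purpose of this paper is to give a simpler proof of their theorem.

Throughout, $d\ge1$, $1<p<\infty$, $\beta\in[0,d+p)$ and $\kappa:=d+p-\beta$. With $s_{d-1}$ the area of the unit sphere, define the kernels
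\begin{equation}\label{eq:kernels}
\omega(r):=\begin{cases}\delta^{-\kappa}\,r^{-\beta},&0<r\le\delta,\\ \delta^{-2}\,r^{2-d-p},&r\ge\delta,\end{cases}
\qquad\qquad
\gamma(r):=\frac{\kappa}{s_{d-1}}\,\omega(r)\,1_{\{r<\delta\}}.
\end{equation}
For a measurable function $u$ on $U\subset\R^d$, the energy norm and the trace norm of \cite{DTWY22} are given by
\begin{align*}
|u|^p_{\cS(U)}&:=\int_U\int_U\gamma(|x-y|)\,|u(x)-u(y)|^p\,dy\,dx,
&\|u\|^p_{\cS(U)}&:=\|u\|^p_{L^p(U)}+|u|^p_{\cS(U)},\\
|u|^p_{\cT(U)}&:=\int_U\int_U\omega(|x-y|)\,|u(x)-u(y)|^p\,dy\,dx,
&\|u\|^p_{\cT(U)}&:=\frac1\delta\|u\|^p_{L^p(U)}+|u|^p_{\cT(U)}.
\end{align*}
The spaces $\cS(U)$ and $\cT(U)$ consist of the functions with finite norm. In \cite{DTWY22}, $\cS(\Oh)$ is introduced as a completion of $C^1$ functions and then identified with this space. We verify that identification in \ref{app:density}; none of the estimates depends on it.

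By an extension operator we mean a linear map $E$ from $L^p(\Od)$ to functions on $\Oh$ such that $Eu=u$ on $\Od$. We state the results for the half space first.

\begin{thm}[Trace theorem on half spaces]\label{thm:1}
Let $\Om=(0,\infty)\times\R^{d-1}$. There is $C=C(d,p)$ such that, for all $\delta>0$, $\beta\in[0,d+p)$ and $u\in\cS(\Oh)$,
\[
\frac1\delta\|u\|^p_{L^p(\Od)}\le C\kappa^{-1/p}\|u\|^{p-1}_{L^p(\Oh)}|u|_{\cS(\Oh)},
\qquad
|u|^p_{\cT(\Od)}\le C\kappa^{-1}|u|^p_{\cS(\Oh)},
\]
and $\|u\|_{\cT(\Od)}\le C\kappa^{-1/p}\|u\|_{\cS(\Oh)}$.
\end{thm}

\begin{thm}[Inverse trace theorem on half spaces]\label{thm:2}
Let $\Om=(0,\infty)\times\R^{d-1}$ and $0<\delta<M$. There is an extension operator $E$ such that, with $C=C(d,p,M)$,
\[
\|Eu\|_{\cS(\Oh)}\le C\|u\|_{\cT(\Od)}\qquad\text{for all }\beta\in[0,d+p)\text{ and }u\in\cT(\Od).
\]
\end{thm}

The main theorem concerns bounded domains.

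\begin{thm}[General trace and inverse trace theorems]\label{thm:3}
Let $\Om\subset\R^d$ be a bounded Lipschitz domain. There are $\epsilon=\epsilon(\Om)>0$ and $C=C(\Om,p)$, and for each $\delta\in(0,\epsilon)$ an extension operator $E$, such that for all $\beta\in[0,d+p)$,
\begin{align*}
\|u\|_{\cT(\Od)}&\le C\kappa^{-1/p}\|u\|_{\cS(\Oh)}&&\text{for all }u\in\cS(\Oh),\\
\|Eu\|_{\cS(\Oh)}&\le C\|u\|_{\cT(\Od)}&&\text{for all }u\in\cT(\Od).
\end{align*}
\end{thm}

Since $\kappa$ and $|d-\beta|$ are at most $d+p$, these statements contain Theorems 1.1--1.3 of \cite{DTWY22}. There the bounded domain is also assumed to be simply connected, the extension is constructed only for $\beta\ne d$, and its bound on bounded domains is
\[
C|d-\beta|^{-1/p}\Big(\|u\|_{\cT(\Od)}+\kappa^{-1/p}\|u\|_{L^p(\Od)}\Big).
\]

Section \ref{sec:notation} discusses earlier work and records the elementary geometry of the collar. Sections \ref{sec:trace} and \ref{sec:ext} prove the two main estimates, for half spaces and bounded domains at once, and deduce Theorems \ref{thm:1} and \ref{thm:2}. Section \ref{sec:general} deduces Theorem \ref{thm:3}, and Section \ref{sec:conclusion} contains closing remarks.

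\section{Motivation and Notation}\label{sec:notation}

\subsection{Local, Nonlocal and Fractional Trace Theorems}

In nonlocal diffusion and peridynamics, Dirichlet data are prescribed on the collar $\Od$. Theorem \ref{thm:3} describes the data that can be attained with finite energy, in a form that survives the local limit $\delta\to0$.

The closest earlier work is \cite{DTWY22} itself, which contains the only previous proof known to us. That proof begins on the half space. It obtains the trace estimate from chains of lattice cubes, with separate arguments for normal and tangential differences, and from the integral form of Hardy's inequality. It builds two extension operators on two Whitney-type decompositions, one for $\beta<d$ and one for $\beta>d$. It then straightens both faces of the collar by a map depending on $\delta$, compares energies with different horizons, and patches the local results together.

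For kernels of infinite range, trace and extension theorems were proved by Dyda and Kassmann \cite{DK19} and by Bogdan, Grzywny, Pietruska-Pa{\l}uba and Rutkowski \cite{BGPR20}. Versions that recover the classical trace space in the limit are due to Grube and Hensiek \cite{GH24} and to Grube and Kassmann \cite{GK25}. The extensions in \cite{DK19,GK25} use Whitney cubes, and those in \cite{BGPR20,GH24} use Poisson kernels. Foghem \cite{Fog26} studies the local limit of trace spaces for general $p$-L\'evy kernels. The energy spaces whose traces are studied in these papers differ from $\cS(\Oh)$ in that two exterior points do not interact.

Several of the ideas below are borrowed. Joining two boundary points through an interior point and applying Hardy's inequality is the classical way to prove trace estimates \cite{Leo17}. It is also the plan of \cite{DTWY22}, and it is adapted to meshes in \cite{BDT24}. Cutting a long increment into equal steps is familiar from \cite{BBM01} and \cite[Lemma 2.3]{DTWY22}. Averaging the data at the scale of the distance to the boundary goes back to \cite{Gag57}, and to \cite{JW78} for general measures. Averages weighted by a (negative) power of that distance appear in \cite{GK25}, and extensions by normalized kernels without cubes appear in \cite{LN05,DRV17}. Sorting pairs of points by comparing their separation with their distance to the boundary is standard in Whitney-type arguments.

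Two choices make the proof short. For the trace, we average over the step of an arithmetic progression, so that progressions from two different points meet and no tangential estimate is needed. For the extension, we weight the data by the first power of the distance to $\partial\Om$, so that all $\beta$ can be treated together.

Beyond basic real analysis, we use only Hardy's inequality for sequences \cite[Theorem 326]{HLP52}:
\begin{equation}\label{eq:hardy}
\sum_{n\ge1}\Big(\frac{b_1+\dots+b_n}{n}\Big)^p\le\Big(\frac p{p-1}\Big)^p\sum_{n\ge1}b_n^p\qquad\text{whenever all }b_n\ge0.
\end{equation}
In particular, Gagliardo's theorem is not used.

\subsection{Properties of the Kernels}

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $d$, $p$ and $\Om$. The symbols $\wedge$ and $\vee$ denote minimum and maximum, and $t_+:=t\vee0$.

The function $\omega$ is continuous, and both exponents $\beta$ and $d+p-2$ in \eqref{eq:kernels} lie in $[0,d+p]$. Thus $\omega(r)$ is nonincreasing and $r^{d+p}\omega(r)$ is nondecreasing, which gives
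\begin{equation}\label{eq:doubling}
\omega(r)\le\lambda^{d+p}\omega(r')\qquad\text{if }\lambda\ge1\text{ and }0<r'\le\lambda r.
\end{equation}
In polar coordinates we find
\begin{equation}\label{eq:moment}
\int_{|k|<r}\gamma(|k|)\,|k|^p\,dk=\Big(1\wedge\frac r\delta\Big)^{\kappa}\le1\qquad\text{for all }r>0.
\end{equation}

We also record a product rule. Let $\eta:\R^d\to[0,1]$ be $\ell$-Lipschitz, let $A=\{x\in\Oh:\eta(x)\neq0\}$, and let $U\subset\Oh$ contain $\Oh\cap(A+B(0,\delta))$. Then
\begin{equation}\label{eq:product}
\|\eta v\|^p_{\cS(\Oh)}\le2^p|v|^p_{\cS(U)}+(1+2^p\ell^p)\|v\|^p_{L^p(A)}.
\end{equation}
Indeed, at the cost of a factor $2$ we may restrict the double integral to pairs with $x\in A$. Then we use $|(\eta v)(y)-(\eta v)(x)|\le|v(y)-v(x)|+\ell|y-x||v(x)|$ and \eqref{eq:moment}.

\subsection{Geometry of the Collar}\label{sec:geometry}

Put
\[
\rho(x):=\dist(x,\partial\Om),\qquad m(r):=r^{d-1}(r\wedge\delta).
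\]
Let $\Om$ be a bounded Lipschitz domain. By compactness there are $R>0$ and finitely many points $\xi_1,\xi_2,\dots\in\partial\Om$ such that the balls $B(\xi_i,R)$ cover $\partial\Om$ and
\[
\Om\cap B(\xi_i,6R)=\{h_i>0\}\cap B(\xi_i,6R),\qquad h_i(x):=x\cdot e_i-f_i(\bar x).
\]
Here $e_i$ is a unit vector, $\bar x$ is the projection of $x$ onto $e_i^\perp$, and $f_i:e_i^\perp\to\R$ is Lipschitz. For the half space we take a single index, $f_1=0$ and $R=\infty$. From now on $\Om$ is of either type, and $\delta\le R$.

Each $h_i$ is Lipschitz with constant $\Lambda:=1+\max_i\operatorname{Lip}f_i$. Set
\[
a:=\frac1{8\Lambda},\qquad B_i:=B(\xi_i,3R),\qquad\Gamma_i:=\Od\cap B_i,\qquad Q_i:=B\big(\tfrac\delta2e_i,\,2a\delta\big)\subset B(0,\delta).
\]
We have
\begin{equation}\label{eq:height}
|h_i|/\Lambda\le\rho\le|h_i|\ \text{ on }B_i,\qquad\text{and hence}\qquad-\Lambda\delta<h_i\le0\ \text{ on }\Gamma_i.
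\end{equation}
The lower bound for $\rho$ holds because a boundary point nearest to $x\in B_i$ lies in $B(\xi_i,6R)$ and so is a zero of $h_i$. The upper bound holds because either $|h_i(x)|\ge3R>\rho(x)$ or $x-h_i(x)e_i\in\partial\Om$.

\begin{lem}\label{lem:geometry}
The collar has the following properties.
\begin{enumerate}
\item[(a)] If $x,y\in\Od$ and $|x-y|<R$, then $x,y\in\Gamma_i$ for some $i$. In particular, the $\Gamma_i$ cover $\Od$.
\item[(b)] Let $k\in Q_i$. Then $(\Oh\cap B_i)+tk\subset\Oh$ for all real $t$ with $0\le t\le R/\delta$, and no point lies in more than $4\Lambda+1$ of the sets $\Gamma_i+nk$, $n=0,1,2,\dots$
\item[(c)] $|\Od\cap B(x,r)|\lesssim m(r)$ for all $x\in\R^d$ and $r>0$.
\item[(d)] $\int_{\Od\cap B(\xi,r)}\rho(z)\,dz\gtrsim(r\wedge\delta)\,m(r)$ for all $\xi\in\partial\Om$ and $0<r<\diam\Om$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $\rho(x)<R$, the point $x$ lies in some $B(\xi_i,2R)$, and then $x,y\in B_i$.

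(b) For all $x\in\R^d$ and $t\ge0$,
\begin{equation}\label{eq:climb}
h_i(x+tk)\ge h_i(x)+t\delta/2-2a\Lambda t\delta=h_i(x)+t\delta/4.
\end{equation}
Write $x\in\Oh\cap B_i$ as $x'+b$ with $x'\in\Om$ and $|b|<\delta$. For $t\le R/\delta$, both $x'$ and $x'+tk$ lie in $B(\xi_i,5R)$, so \eqref{eq:climb} gives $x'+tk\in\Om$. Hence $x+tk\in\Oh$. If $\Gamma_i+nk$ meets $\Gamma_i+n'k$, then \eqref{eq:height} and \eqref{eq:climb} give $|n-n'|<4\Lambda$.

(c) By \eqref{eq:height}, a line parallel to $e_i$ meets $\Gamma_i\cap B(x,r)$ in a set of length at most $2r\wedge\Lambda\delta$. Apply Fubini's theorem and sum over $i$.

(d) We may assume $r\le R$, since for bounded $\Om$ the case $R<r<\diam\Om$ follows from the case $r=R$. Choose $i$ with $\xi\in B(\xi_i,R)$ and consider the points $z$ with
\[
|\bar z-\bar\xi|<r/(2\Lambda),\qquad-(r\wedge\delta)/2<h_i(z)<0.
\]
They satisfy $|z-\xi|\le|h_i(z)|+\Lambda|\bar z-\bar\xi|<r$. By \eqref{eq:height} they lie in $\Od$ and have $\rho(z)\ge|h_i(z)|/\Lambda$. Integrating this bound over all such $z$ proves (d).
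\end{proof}

\section{Nonlocal Trace Theorem}\label{sec:trace}

Theorem \ref{thm:1} and the first half of Theorem \ref{thm:3} come from the following estimates.

\begin{thm}\label{thm:trace}
For $u\in\cS(\Oh)$ and every real $t$ with $0<t\le R$,
\begin{align}
\frac1\delta\|u\|^p_{L^p(\Od)}&\lesssim t^{-1}\|u\|^p_{L^p(\Oh)}+t^{p-1}\kappa^{-1}|u|^p_{\cS(\Oh)},\label{eq:traceLp}\\
\iint_{\substack{x,y\in\Od\\|x-y|<aR/2}}\omega(|x-y|)\,|u(x)-u(y)|^p\,dy\,dx&\lesssim\kappa^{-1}|u|^p_{\cS(\Oh)}.\label{eq:tracesemi}
\end{align}
\end{thm}

Both will follow from a bound on the change of $u$ after $n$ equal steps into the domain. For integers $1\le n\le R/\delta$ and $x\in\Gamma_i$, Lemma \ref{lem:geometry}(b) allows us to define
\[
g_{i,n}(x):=\delta^{-d}\int_{Q_i}|u(x+nk)-u(x)|^p\,dk,\qquad G_n:=\sum_i\int_{\Gamma_i}g_{i,n}(x)\,dx.
\]

\begin{lem}\label{lem:hardy}
We have $\displaystyle\sum_{1\le n\le R/\delta}(n\delta)^{-p}G_n\lesssim\kappa^{-1}|u|^p_{\cS(\Oh)}$.
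\end{lem}

\begin{proof}
Fix $i$ and $k\in Q_i$. For $x\in\Gamma_i$, telescoping and \eqref{eq:hardy} give
\[
\sum_{1\le n\le R/\delta}n^{-p}|u(x+nk)-u(x)|^p\lesssim\sum_{1\le n\le R/\delta}|u(x+nk)-u(x+(n-1)k)|^p.
\]
Integrate over $x\in\Gamma_i$. By Lemma \ref{lem:geometry}(b), the integral of the sum on the right is at most
\[
(4\Lambda+1)\int_{\Oh\cap(\Oh-k)}|u(y+k)-u(y)|^p\,dy.
\]
Now multiply by $\delta^{-d-p}$, integrate over $k\in Q_i$ and sum over $i$. The lemma follows because $\delta^{-d-p}\le\omega(|k|)=s_{d-1}\kappa^{-1}\gamma(|k|)$ for $|k|<\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Inequality \eqref{eq:traceLp} is trivial for $t<\delta$. Otherwise let $N=\lfloor t/\delta\rfloor\ge t/(2\delta)$. Integrate
\[
|u(x)|^p\lesssim|u(x+nk)|^p+|u(x+nk)-u(x)|^p
\]
over $x\in\Gamma_i$, average over $k\in Q_i$, and sum over $i$ and $1\le n\le N$. Lemmas \ref{lem:geometry}(b) and \ref{lem:hardy} give
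\[
N\|u\|^p_{L^p(\Od)}\lesssim\|u\|^p_{L^p(\Oh)}+\sum_{n=1}^NG_n\lesssim\|u\|^p_{L^p(\Oh)}+t^p\kappa^{-1}|u|^p_{\cS(\Oh)}.
\]
Dividing by $t$ proves \eqref{eq:traceLp}.

For \eqref{eq:tracesemi}, let $1\le n\le R/\delta$ and let $x,y\in\Gamma_i$ satisfy $|x-y|<an\delta$. If $k\in B(\frac\delta2e_i,a\delta)$, then both $k$ and $k':=k+(x-y)/n$ lie in $Q_i$, and the two progressions meet:
\[
x+nk=y+nk'.
\]
We compare $u(x)$ and $u(y)$ with the value of $u$ at this point and average over $k$. This gives
\[
|u(x)-u(y)|^p\lesssim g_{i,n}(x)+g_{i,n}(y).
\]
By Lemma \ref{lem:geometry}(a) and (c), it follows that
\begin{equation}\label{eq:meet}
\iint_{\substack{x,y\in\Od\\|x-y|<an\delta}}|u(x)-u(y)|^p\,dy\,dx\lesssim n^{d-1}\delta^dG_n.
\end{equation}
Next let $\delta\le r<aR/2$ and $q:=r/(a\delta)\ge1$. The interval $(q,2q]$ contains at least $q/2$ integers, all less than $R/\delta$. Hence
\[
\omega(r)\lesssim\delta^{-d-p}q^{2-d-p}\lesssim\delta^{-d-p}\sum_{1\le n\le R/\delta}n^{1-d-p}\,1_{\{r<an\delta\}}.
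\]
Together with \eqref{eq:meet}, this bounds the part of \eqref{eq:tracesemi} where $|x-y|\ge\delta$ by a constant times the sum in Lemma \ref{lem:hardy}. On the remaining part $\omega=s_{d-1}\kappa^{-1}\gamma$, and the bound is immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Here $R=\infty$, so \eqref{eq:tracesemi} is the seminorm estimate. For the $L^p$ estimate we may assume $u\neq0$, and we optimize \eqref{eq:traceLp} as in \cite{DTWY22}: take $t=\kappa^{1/p}\|u\|_{L^p(\Oh)}/|u|_{\cS(\Oh)}$, or let $t\to\infty$ if the denominator vanishes. The estimate for the full norm follows from \eqref{eq:tracesemi} and \eqref{eq:traceLp} with $t=1$, since $1\lesssim\kappa^{-1}$.
\end{proof}

\section{Nonlocal Inverse Trace Theorem}\label{sec:ext}

For $x\in\Om$ and $z\in\Od$, define
\[
\phi(x,z):=\rho(z)\,\big(2\rho(x)-|x-z|\big)_+,\qquad\Phi(x):=\int_{\Od}\phi(x,z)\,dz,\qquad K(x,z):=\frac{\phi(x,z)}{\Phi(x)}.
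\]
Let $r=\rho(x)$ and let $\xi$ be a boundary point nearest to $x$. Then $\phi(x,z)\ge r\rho(z)/2$ on $\Od\cap B(\xi,r/2)$, so Lemma \ref{lem:geometry}(d) gives
\begin{equation}\label{eq:Phi}
\Phi(x)\gtrsim r\,(r\wedge\delta)\,m(r)>0.
\end{equation}
For $u\in L^p(\Od)$ we may therefore set
\begin{equation}\label{eq:P}
Pu(x):=\begin{cases}\displaystyle\int_{\Od}K(x,z)\,u(z)\,dz,&x\in\Om,\\[2ex]u(x),&x\in\Od.\end{cases}
\end{equation}
This extension operator depends on neither $\beta$ nor $p$.

To treat the two lines of \eqref{eq:P} together, write $Pu(x)=\int u\,d\mu_x$, where $\mu_x$ is $K(x,z)\,dz$ for $x\in\Om$ and the unit mass at $x$ for $x\in\Od$. Put
\[
\sigma(x):=\dist(x,\R^d\setminus\Om),\qquad A_t:=\{x\in\Oh:\sigma(x)<t\}.
\]
Thus $\sigma=\rho$ in $\Om$ and $\sigma=0$ on $\Od$. Each $\mu_x$ is a probability measure carried by $\{z\in\Od:|x-z|\le2\sigma(x)\}$.

\begin{thm}\label{thm:ext}
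For $u\in\cT(\Od)$ and $t>0$,
\begin{align}
\|Pu\|^p_{L^p(A_t)}&\lesssim(1+t/\delta)\,\|u\|^p_{L^p(\Od)},\label{eq:extLp}\\
|Pu|^p_{\cS(\Oh)}&\lesssim|u|^p_{\cT(\Od)}.\label{eq:extsemi}
\end{align}
\end{thm}

\begin{proof}
\emph{Step 1: the $L^p$ estimate.}
Suppose that $K(x,z)\ne0$, and let $s=|x-z|$. The segment from $x$ to $z$ meets $\partial\Om$, and $\phi(x,z)\le2\rho(x)\rho(z)$. With \eqref{eq:Phi}, this gives
\begin{equation}\label{eq:K}
\rho(x)\vee\rho(z)\le s<2\rho(x),\qquad K(x,z)\lesssim\frac{\rho(z)}{s^{d-1}(s\wedge\delta)^2}.
\end{equation}
In polar coordinates centered at $z$, we obtain
\begin{equation}\label{eq:column}
\int_{\Om\cap A_t}K(x,z)\,dx\lesssim\int_{\{\rho(z)<s<2t\}}\rho(z)\Big(\frac1{s^2}+\frac1{\delta^2}\Big)\,ds\le1+\frac{2t}\delta.
\end{equation}
Hence, for every measurable $F\ge0$ on $\Od$,
\begin{equation}\label{eq:push}
\int_{A_t}\int F\,d\mu_x\,dx\lesssim(1+t/\delta)\int_{\Od}F(z)\,dz.
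\end{equation}
Taking $F=|u|^p$ and using Jensen's inequality proves \eqref{eq:extLp}.

Now write $v=Pu$ and $|v|^p_{\cS(\Oh)}=I_1+I_2$, where $I_1$ is the integral over the pairs with $\sigma(x)\vee\sigma(y)\le2|x-y|$ and $I_2$ is the rest. Only pairs with $|x-y|<\delta$ contribute.

\emph{Step 2: the estimate of $I_1$.}
Here $x,y\in A_{2\delta}$. For $\mu_x$-almost every $z$ and $\mu_y$-almost every $z'$ we have $|z-z'|\le9|x-y|$. Thus \eqref{eq:doubling} gives $\gamma(|x-y|)\lesssim\omega(|z-z'|)$ when $z\ne z'$. By Jensen's inequality,
\[
I_1\lesssim\int_{A_{2\delta}}\int_{A_{2\delta}}\iint_{z\ne z'}\omega(|z-z'|)\,|u(z)-u(z')|^p\,d\mu_x(z)\,d\mu_y(z')\,dx\,dy.
\]
Applying \eqref{eq:push} in $x$ and then in $y$ yields $I_1\lesssim|u|^p_{\cT(\Od)}$.

\emph{Step 3: the estimate of $I_2$.}
By symmetry we may assume that $x\in\Om$ and $|x-y|<r/2$, where $r:=\rho(x)$. Then $y\in\Om$ and $r/2<\rho(y)<3r/2$. Both $\phi(x,\cdot)$ and $\phi(y,\cdot)$ vanish outside $D_x:=\Od\cap B(x,4r)$, and for $z'\in D_x$,
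\[
|\phi(y,z')-\phi(x,z')|\le3|x-y|\,\rho(z')\le12|x-y|\,(r\wedge\delta).
\]
Since $\int_{D_x}\phi(x,z')(u(z')-v(x))\,dz'=0$, we have
\[
v(y)-v(x)=\frac1{\Phi(y)}\int_{D_x}\big(\phi(y,z')-\phi(x,z')\big)\big(u(z')-v(x)\big)\,dz'.
\]
We use \eqref{eq:Phi} at $y$, then H\"older's inequality with $|D_x|\lesssim m(r)$ from Lemma \ref{lem:geometry}(c), and Jensen's inequality for $\mu_x$:
\begin{align*}
|v(y)-v(x)|^p&\lesssim\Big(\frac{|x-y|}{r\,m(r)}\int_{D_x}|u(z')-v(x)|\,dz'\Big)^p\\
&\lesssim\frac{|x-y|^p}{r^p\,m(r)}\int_{D_x}\int_{\Od}K(x,z)\,|u(z)-u(z')|^p\,dz\,dz'.
\end{align*}
The last integrand vanishes unless $|z-z'|<6r$. Multiply by $\gamma(|x-y|)$, integrate in $y$ using \eqref{eq:moment}, and then integrate in $x$. The result is
\[
I_2\lesssim\int_{\Od}\int_{\Od}J(z,z')\,|u(z)-u(z')|^p\,dz\,dz',\qquad
J(z,z'):=\int_{\{x\in\Om:\ 6\rho(x)>|z-z'|\}}\theta(\rho(x))\,K(x,z)\,dx,
\]
where
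\[
\theta(r):=\frac{\big(1\wedge(r/\delta)\big)^\kappa}{r^p\,m(r)}=\begin{cases}\omega(r),&r<\delta,\\ \delta^{-1}r^{1-d-p},&r\ge\delta.\end{cases}
\]

It remains to show that $J(z,z')\lesssim\omega(|z-z'|)$. Where $\rho(x)<\delta$, \eqref{eq:doubling} gives $\theta(\rho(x))\lesssim\omega(|z-z'|)$, so \eqref{eq:column} with $t=\delta$ bounds this part of $J$. Where $\rho(x)\ge\delta$, \eqref{eq:K} gives, with $s=|x-z|$,
\[
\theta(\rho(x))\,K(x,z)\lesssim\delta^{-2}s^{2-2d-p},\qquad s\ge\tau:=\delta\vee\frac{|z-z'|}6.
\]
In polar coordinates, this part of $J$ is at most a constant times
\[
\delta^{-2}\int_\tau^\infty s^{1-d-p}\,ds=\frac{\omega(\tau)}{d+p-2}\lesssim\omega(|z-z'|),
\]
again by \eqref{eq:doubling}. This proves \eqref{eq:extsemi}.
\end{proof}

\begin{remark}
The factor $\rho(z)$ in $\phi$ is there for the sake of \eqref{eq:column}. Without it, the same computation with $t=\delta$ gives only the bound $1+\log(\delta/\rho(z))$. With it, Step 2 never integrates the singularity $|x-y|^{-\beta}$, and so the value $\beta=d$ plays no special role.
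\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Set $Eu:=(1-\sigma)_+Pu$, which equals $u$ on $\Od$. By \eqref{eq:product} with $\ell=1$, $A=A_1$ and $U=\Oh$, and then by Theorem \ref{thm:ext},
\[
\|Eu\|^p_{\cS(\Oh)}\lesssim|Pu|^p_{\cS(\Oh)}+\|Pu\|^p_{L^p(A_1)}\lesssim|u|^p_{\cT(\Od)}+\frac{M+1}\delta\|u\|^p_{L^p(\Od)}.\qedhere
\]
\end{proof}

\section{General Lipschitz Domains}\label{sec:general}

Theorems \ref{thm:trace} and \ref{thm:ext} already hold on bounded Lipschitz domains. Only the distant pairs in the trace seminorm are left to estimate.

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $\epsilon:=aR/2$ and $0<\delta<\epsilon$. Then $\omega(r)\lesssim\delta^{-2}$ for $r\ge\epsilon$, and $|\Od|\lesssim\delta$ by Lemma \ref{lem:geometry}(c). Therefore
\[
\iint_{\substack{x,y\in\Od\\|x-y|\ge\epsilon}}\omega(|x-y|)\,|u(x)-u(y)|^p\,dy\,dx\lesssim\frac{|\Od|}{\delta^2}\|u\|^p_{L^p(\Od)}\lesssim\frac1\delta\|u\|^p_{L^p(\Od)}.
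\]
Combining this with \eqref{eq:tracesemi}, and with \eqref{eq:traceLp} for $t=R$, gives $\|u\|^p_{\cT(\Od)}\lesssim\kappa^{-1}\|u\|^p_{\cS(\Oh)}$.

For the extension, take $E=P$. Since $A_t=\Oh$ for $t=\diam\Om$, and $\delta<\epsilon$, Theorem \ref{thm:ext} gives $\|Pu\|^p_{\cS(\Oh)}\lesssim\|u\|^p_{\cT(\Od)}$.
\end{proof}

\section{Conclusion and Discussion}\label{sec:conclusion}

We have reproved the trace and inverse trace theorems of \cite{DTWY22} using one application of Hardy's inequality and one averaging formula. The regularity of $\partial\Om$ enters the estimates only through Lemma \ref{lem:geometry}. The outer face of the collar never has to be described, because $\Oh=\Om+B(0,\delta)$ inherits its inward directions from $\Om$. On a bounded domain, the extension $P$ also preserves constants and nonnegativity.

The only remaining dependence on $\beta$ is the factor $\kappa^{-1/p}$ in the trace estimate, and its order cannot be improved. To see this, fix a bounded $\Om$, a horizon $\delta$ and a ball $B(z,2r)\subset\Od$ with $r<\delta$. For $u(x)=x_1$, identity \eqref{eq:moment} gives $\|u\|_{\cS(\Oh)}\lesssim1$ and $|u|^p_{\cT(\Od)}\gtrsim\kappa^{-1}r^d(r/\delta)^{d+p}$ for every $\beta$.

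\appendix

\section{Density of Smooth Functions}\label{app:density}

In the setting of Section \ref{sec:geometry}, we check that $\cS(\Oh)$ is the completion of the functions in $C^1(\overline{\Oh})$ that have finite norm. The space $\cS(\Oh)$ is complete by Fatou's lemma. It therefore suffices to approximate a given $v\in\cS(\Oh)$, which we do by the usual inward mollification.

Extend $v$ by zero. Put $V(x,y):=\gamma(|x-y|)^{1/p}(v(x)-v(y))$ on $\Oh\times\Oh$ and $V:=0$ elsewhere, so that $V\in L^p(\R^{2d})$. Let $U_i:=\Oh\cap B_i$ for $i\ge1$, and let $U_0:=\Om$ and $Q_0:=B(0,\delta)$. For $k\in Q_i$ and $0<t\le1$ we have $U_i+tk\subset\Oh$, by Lemma \ref{lem:geometry}(b) if $i\ge1$ and by the definition of $\Oh$ if $i=0$. Hence
\[
\|v(\cdot+tk)-v\|^p_{\cS(U_i)}\le\|v(\cdot+tk)-v\|^p_{L^p(\R^d)}+\|V(\cdot+tk,\cdot+tk)-V\|^p_{L^p(\R^{2d})}.
\]
The right side tends to $0$ as $t\to0$, uniformly in $k\in Q_i$. Choose $0\le\psi_i\in C_c^\infty(Q_i)$ with integral $1$. By Minkowski's inequality, the functions
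\[
v_{i,t}:=\int v(\cdot+tk)\,\psi_i(k)\,dk\in C^\infty(\R^d)
\]
converge to $v$ in $\cS(U_i)$. For the half space $U_1=\Oh$, and the proof is finished.

For bounded $\Om$, the open sets $O_0:=\{\sigma>\delta\}$ and $O_i:=B(\xi_i,2R)$, $i\ge1$, cover $\overline{\Oh}$. Choose $\chi_i\in C_c^\infty(O_i)$ with $0\le\chi_i\le1$ and $\sum_i\chi_i=1$ on $\overline{\Oh}$. By \eqref{eq:product} with $\eta=\chi_i$ and $U=U_i$, the smooth functions $\sum_i\chi_iv_{i,t}$ converge to $v$ in $\cS(\Oh)$. \qed

\end{document}
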